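\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,mathrsfs,bm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title[A closure theorem for algebraic curves]{Poncelet, Darboux, and Trofimov: a closure theorem for real algebraic curves of arbitrary degree and class}
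\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Poncelet's closure theorem to pairs of real plane algebraic curves $C$ and $\Gamma$ of arbitrary degree $d$ and class $m$. A finite subset of $C$ is a closed configuration if the tangents drawn from its points to $\Gamma$ meet $C$ only in points of that subset. We prove that a single closed configuration with more than $N(d,m)$ vertices, all of them real, forces every point of $C$ to lie in a closed configuration.

When $C$ is the unit circle and $\Gamma$ is the Kippenhahn curve of an $m\times m$ matrix with numerical range in the open unit disk, $m^4$ vertices suffice. In that case $\Gamma$ is part of the complete Poncelet curve of a Blaschke product, and the vertices are zeros of paraorthogonal polynomials. Examples show that the threshold must grow with $m$, and that one circumscribed polygon is not enough, however many sides it has.
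\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the following question: for which algebraic curves does one closed figure of tangent lines imply that there are infinitely many? We begin with the two classical answers and then describe ours. Throughout, $\D$ is the open unit disk and $\T=\partial\D$. The remaining terminology is explained in Sections~\ref{sec:tools} and~\ref{sec:conf}.

The first answer was published in 1822.

\begin{thmx}[Poncelet \cite{Poncelet}]\label{thm:Poncelet}
Let $\Gamma$ be an ellipse in $\D$. If one $n$-gon is inscribed in $\T$ and circumscribed about $\Gamma$, then every point of $\T$ is a vertex of such an $n$-gon.
\end{thmx}

The modern proof \cite{GH} rests on the fact that the pairs formed by a point of $\T$ and a tangent to $\Gamma$ through it lie on a curve of genus at most one. That fact is lost for curves of higher class. Nevertheless, Darboux found a second closure theorem (see \cite{Ciliberto} for a recent account).

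\begin{thmx}[Darboux \cite{Darboux}]\label{thm:Darboux}
If a curve of class $n-1$ in $\D$ is tangent to all the lines joining $n$ distinct points of $\T$, then these points belong to a one-parameter family of $n$-point sets with the same property.
\end{thmx}

Darboux's curves reappeared in matrix analysis through the work of Gau and Wu \cite{GW} and Mirman \cite{Mirman}, and in function theory through that of Daepp, Gorkin and Mortini \cite{DGM}. Mart\'{\i}nez-Finkelshtein, Simanek and Simon \cite{MSS} connected them with orthogonal polynomials on the unit circle (OPUC). Hunziker, Mart\'{\i}nez-Finkelshtein, Poe and Simanek \cite{HMPS} showed that these constructions give exactly the complete Poncelet curves of minimal class. They also stressed that the convex curve inscribed in a polygon is only the outer layer of the object that should be studied. Indeed, Theorem~\ref{thm:Poncelet} is false for general algebraic ovals; see Cima, Gasull and Ma\~nosa \cite{CGM}.

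The hypotheses of Theorems~\ref{thm:Poncelet} and~\ref{thm:Darboux} have a common form. There is a finite set $S$ on the outer curve such that \emph{every} tangent from a point of $S$ to the inner curve ends in $S$. We call such a set a \emph{closed configuration}. If the inner curve has class $m$, then Poncelet's theorem is the case $m=2$ and Darboux's is the case $|S|=m+1$. Beyond these cases the implication can fail, already for $m=3$ and $|S|=6$. We show that it becomes true again once $S$ is large, and that the outer curve need not be a conic. More precisely:

\begin{itemize}
\item For all $d$ and $m$ there is a number $N(d,m)$ with the following property. If a real curve $C$ of degree $d$ and a real curve $\Gamma$ of class $m$ have one closed configuration consisting of more than $N(d,m)$ real points, then every point of $C$ lies in a closed configuration (Theorem~\ref{thm:main}).
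\item If $C=\T$ and $\Gamma$ is the Kippenhahn curve of an $m\times m$ matrix with numerical range in $\D$, then $m^4$ vertices suffice. The curve $\Gamma$ is then a union of components of one of the complete Poncelet curves of \cite{HMPS} (Theorem~\ref{thm:Kipp}).
\item The threshold grows at least linearly with $m$, and closure of the outer polygon alone gives no theorem of this kind (Examples~\ref{ex:hexagon} and~\ref{ex:shell}).
\end{itemize}

The closest earlier work belongs to the theory of algebraic correspondences, in which closed configurations are called finite complete sets. Bella\"iche \cite{Bellaiche} proved that a correspondence on a curve has a rational first integral if it has infinitely many finite complete sets, or, in characteristic zero, three irreducible \'etale ones. Related results are due to Krishnamoorthy \cite{Krish} and to Piene and Shapiro \cite{PS}. These theorems concern the \emph{number} of closed configurations, whereas a Poncelet-type theorem has to start from just one and concerns its \emph{size}. Bella\"iche points out that he cannot bound the size of the finite non-\'etale complete sets of a correspondence of equal degrees without a first integral. Corollary~\ref{cor:corr} gives a bound that depends only on the degree, \'etale or not, for sets of real points of real correspondences on $\P^1$.

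The idea of the proof is to number the vertices in their order along $C$. In these labels the tangent construction is a piecewise isometry of $\Z$ with a bounded number of pieces, so orbits grow polynomially. Trofimov's theorem on transitive graphs turns this growth into an invariant differential. That differential plays the role of the elliptic integral in Jacobi's proof of Theorem~\ref{thm:Poncelet}. The generic graph of a correspondence and its Galois symmetries, which we use here, were introduced in \cite{Krish}.

Our argument relies on the order of the real points, and we do not prove the theorem for configurations of arbitrary complex points. We also give no explicit value of $N(d,m)$ outside the Kippenhahn case.

The paper is organized as follows. Section~\ref{sec:tools} collects three sets of tools. Section~\ref{sec:conf} defines closed configurations and the graphs attached to them. The general closure theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:Kipp} treats Kippenhahn curves by a separate argument and contains the examples.

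\section{The toolbox}\label{sec:tools}

\subsection{Tool set 1: Algebraic curves and constructible sets}

A curve $\Gamma$ of \emph{class} $m$ is specified by its dual $\Gamma^*$, the zero set of a square-free ternary form $G$ of degree $m$ in the dual plane. The points of $\Gamma^*$ are the \emph{tangents} of $\Gamma$. The form $G$ may be reducible, and a linear factor corresponds to a component of $\Gamma$ that is a single point. Curves are subsets of the complex projective plane. A curve is \emph{real} if its equation has real coefficients.

A subset of $\C^n$ is \emph{constructible} if it is a finite Boolean combination of algebraic sets. By Chevalley's theorem, any set defined by polynomial equations, logical connectives and finitely many quantifiers over $\C$ is constructible. An irreducible complex variety is not a countable union of proper subvarieties. Induction on the dimension therefore gives the following standard fact.

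\begin{lem}\label{lem:cover}
If a constructible set is covered by countably many constructible sets, then it is covered by finitely many of them.
\end{lem}

\subsection{Tool set 2: Graphs and groups}

A connected graph has \emph{polynomial growth} if the number of vertices in a ball of radius $r$ is bounded by a polynomial in $r$. We use the following extension of Gromov's theorem; see also \cite[Theorem~2.1]{TT}.

\begin{thmx}[Trofimov \cite{Trofimov}]\label{thm:Trofimov}
Let a group $\mathcal A$ act transitively on a connected, locally finite graph of polynomial growth. Then there is an $\mathcal A$-invariant partition of the vertices into finite blocks with the following property. If $\mathcal K$ is the kernel of the action on the set of blocks, then $\mathcal A/\mathcal K$ has a nilpotent subgroup of finite index, and the stabilizer of each block in $\mathcal A/\mathcal K$ is finite.
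\end{thmx}

A function on a graph is \emph{harmonic} if its value at each vertex is the average of its values at the neighbors. By the Choquet--Deny theorem \cite{CD}, bounded harmonic functions on a Cayley graph of a finitely generated abelian group are constant.

A \emph{$k$-differential} on a Riemann surface is a meromorphic object of the local form $u(t)\,dt^k$, where $k\ge1$.

\begin{lem}\label{lem:nilp}
Let $Z$ be a compact Riemann surface. A group of automorphisms of $Z$ with a nilpotent subgroup of finite index preserves a nonzero $k$-differential for some $k$.
\end{lem}

\begin{proof}
If the group is finite, take the differential of a nonconstant invariant function. Otherwise $Z$ has genus $0$ or $1$. In genus $1$, the twelfth power of a holomorphic $1$-form is invariant under all automorphisms.

In genus $0$, take the Zariski closure of the group in $\mathrm{PGL}_2(\C)$. Its identity component is nilpotent and of positive dimension, so in a suitable coordinate it is $\{u\mapsto\lambda u\}$ or $\{u\mapsto u+c\}$. The normalizer of the first group preserves $(du/u)^2$. The normalizer of the second consists of the affine maps. In that case only finitely many linear parts occur, because the closure has finitely many components, and so a power of $du$ is invariant.
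\end{proof}

\subsection{Tool set 3: Numerical range, Blaschke products and OPUC}\label{sec:tools3}

Let $\bm A$ be an $m\times m$ complex matrix with numerical range $W(\bm A)$. Its \emph{Kippenhahn curve} $\Gamma_{\bm A}$ has as its tangents the lines $u_1x_1+u_2x_2-u_3x_3=0$ for which
\[
G_{\bm A}(u_1,u_2,u_3):=\det(u_1\Re\bm A+u_2\Im\bm A-u_3\bm I)=0 .
\]
The convex hull of the real points of $\Gamma_{\bm A}$ is $W(\bm A)$ \cite{Kippenhahn}. Conversely, let $G$ be a real ternary form with $G(0,0,1)\ne0$ such that $G(u_1,u_2,\cdot)$ has only real roots for all real $u_1,u_2$. By the Helton--Vinnikov theorem \cite{HV}, $G$ is a constant multiple of some $G_{\bm A}$.

The line through $z,w\in\T$ has coordinates $(1+zw:i(1-zw):z+w)$. This substitution, called Mirman's parametrization in \cite{HMPS}, identifies ternary forms of degree $m$ with symmetric polynomials of degree at most $m$ in each of $z$ and $w$. It turns $G_{\bm A}$ into
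\begin{equation}\label{eq:PA}
P_{\bm A}(z,w)=\det\bigl(\bm A+zw\bm A^*-(z+w)\bm I\bigr).
\end{equation}

Let $\Phi_{n-1}$ be a monic polynomial of degree $n-1$ with all zeros in $\D$, and let $\Phi_{n-1}^*(z)=z^{n-1}\overline{\Phi_{n-1}(1/\bar z)}$. Then
\begin{equation}\label{eq:B}
B(z)=z\,\Phi_{n-1}(z)/\Phi_{n-1}^*(z)
\end{equation}
is a Blaschke product of degree $n$. Its fibers on $\T$ are the zero sets of the paraorthogonal polynomials $z\Phi_{n-1}-\bar\lambda\Phi_{n-1}^*$, $\lambda\in\T$. By \cite[Theorem~4.1]{HMPS}, the polynomial
\begin{equation}\label{eq:Bez}
\frac{w\,\Phi_{n-1}(w)\Phi_{n-1}^*(z)-z\,\Phi_{n-1}(z)\Phi_{n-1}^*(w)}{w-z}
\end{equation}
defines the complete $n$-Poncelet curve of class $n-1$ with real foci at the zeros of $\Phi_{n-1}$. This curve is the Kippenhahn curve of the cut-off CMV matrix with characteristic polynomial $\Phi_{n-1}$, a matrix whose numerical range lies in $\D$.

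\section{Closed configurations}\label{sec:conf}

\subsection{Definitions}

Let $C$ be an irreducible plane curve of degree $d\ge2$, and let $\Gamma$ be a curve of class $m\geq1$. We always assume that the pair is \emph{admissible}, meaning that no component of $\Gamma$ is $C$ itself or a point of $C$.

Two distinct points of $C$ are \emph{joined} if the line through them is a tangent of $\Gamma$. This makes $C$ the vertex set of a graph. We write $\mathcal B(p,r)$ for the ball of radius $r$ about $p$ in this graph.

\begin{definition}\label{def:closed}
A nonempty finite set $S\subset C$ is a \emph{closed configuration} if every tangent of $\Gamma$ that passes through a point of $S$ meets $C$ only in points of $S$. The pair $(C,\Gamma)$ is \emph{poristic} if there is a nonconstant rational function $B$ on $C$ such that $B(p)=B(q)$ whenever $p$ and $q$ are joined nonsingular points.
\end{definition}

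\subsection{The tangent correspondence}\label{sec:corr}

Let $\rho:Y\to C$ be the normalization. We identify nonsingular points of $C$ with their preimages in $Y$. If $G$ is the equation of $\Gamma^*$, let $H(p,q)$ be the value of $G$ on the coordinates of the line $pq$. These coordinates are bilinear in $p$ and $q$, so $H$ is a polynomial, and distinct points $p,q\in C$ are joined exactly when $H(p,q)=0$.

Let $X\subset Y\times Y$ be the closure of the set of pairs whose images in $C$ are joined. That set is locally defined by one equation, and each point of $C$ lies on at most $m$ tangents. Hence $X$ is a symmetric curve, with no isolated points, whose two projections are finite. We call $y$ and $y'$ \emph{neighbors} if $(y,y')\in X$. By continuity, the images of two neighbors lie on a common tangent. Consequently, if $S$ is a closed configuration, then $\rho^{-1}(S)$ contains all neighbors of its points.

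Call a tangent \emph{exceptional} if it is a singular point of $\Gamma^*$ or if it meets $C$ in fewer than $d$ distinct points. Let $V\subset Y$ consist of the points lying over a singular point of $C$, over a point of $C\cap\Gamma$, or over a point on an exceptional tangent. If the curves are real, then $Y(\R)$ is a union of circles, whose number is bounded in terms of $d$ by Harnack's theorem, and we add one point of each circle to $V$. By admissibility and B\'ezout's theorem,
\begin{equation}\label{eq:V}
|V|\le v,\qquad\text{where $v$ depends only on $d$ and $m$.}
\end{equation}

Put $\delta=m(d-1)$. Through a point $p\notin V$ pass $m$ distinct tangents, each meeting $C$ transversally in $d-1$ further points. Thus $H(p,\cdot)$ has $\delta$ simple zeros on $C\setminus\{p\}$. It follows that the projections of $X$ have degree $\delta$, so every point of $Y$ has at most $\delta$ neighbors. Near a point outside $V$, the curve $X$ consists of the graphs of $\delta$ holomorphic maps with distinct values, which we call the \emph{branches}. By symmetry, a branch is locally invertible wherever its value is also outside $V$.

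Let $\pi_1,\pi_2$ be the two projections of the normalization of $X$ to $Y$. A function or differential $\omega$ on $Y$ is \emph{invariant} if $\pi_1^*\omega=\pi_2^*\omega$.

\begin{remark}\label{rem:everypoint}
The pair is poristic exactly when there is a nonconstant invariant function $B$. In that case every $p\in C$ lies in a closed configuration. To obtain one, take the fibers of $B$ through all points of $Y$ lying over $p$ or over a singular point of $C$, and project their union to $C$.
\end{remark}

\subsection{The generic graph}\label{sec:generic}

Let $\Omega$ be an algebraic closure of the function field $\C(Y)$. A nonconstant point $a\in Y(\Omega)$ is the same as an embedding $a^*:\C(Y)\to\Omega$ over $\C$. The curve $X$ defines a $\delta$-regular graph on these points. Let $o$ be the point given by the inclusion $\C(Y)\subset\Omega$. The \emph{generic graph} $\mathscr O$ is the connected component of $o$. Informally, its vertices are the algebraic functions obtained by composing branches.

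Let $\beta(r)$ be the size of the ball of radius $r$ about $o$. The vertices of this ball are distinct morphisms to $Y$ from some finite cover of $Y$, and they take distinct values outside a finite set. Therefore, for each $r$,
\begin{equation}\label{eq:special}
|\mathcal B(p,r)|\ge\beta(r)\qquad\text{for all but finitely many }p\in C .
\end{equation}

Let $L\subset\Omega$ be the field generated by all $a^*\C(Y)$ with $a\in\mathscr O$. Let $\mathcal A$ be the group of automorphisms of $L$ over $\C$ that map $\mathscr O$ onto itself. It acts on $\mathscr O$ by graph automorphisms.

\begin{lem}\label{lem:transitive}
The group $\mathcal A$ is transitive on $\mathscr O$. The extension $L/\C(Y)$ is Galois, and its Galois group is the stabilizer $\mathcal A_o$.
\end{lem}

\begin{proof}
Automorphisms of $\Omega$ over $\C$ preserve adjacency, because $X$ is defined over $\C$. For $a\in\mathscr O$, the field $\Omega$ is algebraic over $a^*\C(Y)$, so $a^*$ extends to an automorphism of $\Omega$. Any such extension sends $o$ to $a$, and hence preserves $\mathscr O$ and $L$. This proves transitivity, and the case $a=o$ gives the second statement.
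\end{proof}

\section{The closure theorem for arbitrary curves}\label{sec:main}

\begin{thm}\label{thm:main}
For all $d\ge2$ and $m\ge1$ there is a number $N(d,m)$ with the following property. Let $C$ be an irreducible real plane curve of degree $d$, and let $\Gamma$ be a real curve of class $m$, no component of which is $C$ or a point of $C$. If there is a closed configuration consisting of more than $N(d,m)$ points, all of them real, then $(C,\Gamma)$ is poristic. In particular, every point of $C$ lies in a closed configuration.
\end{thm}

The configuration is not required to be connected. It may contain singular points of $C$, and its tangents may be exceptional. We prove the theorem after three propositions, of which only the first uses reality.

\subsection{Real configurations grow slowly}

With $v$ as in \eqref{eq:V}, put $K=\delta(\delta+1)v$. This number depends only on $d$ and $m$.

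\begin{prop}\label{prop:growth}
Let $C$ and $\Gamma$ be real, and let $S$ be a closed configuration of real points. For every $r\geq 1$, all but at most $v(\delta+1)^{r+1}$ points $s\in S$ satisfy
\[
|\mathcal B(s,r)|\le 2(2r+1)^K .
\]
\end{prop}

\begin{proof}
Put $\widetilde S=\rho^{-1}(S)$. All points of $\widetilde S\setminus V$ are real. Since $V$ meets every circle of $Y(\R)$, the set $Y(\R)\setminus V$ is a union of open arcs. Label the points of $\widetilde S\setminus V$ by distinct integers $\varphi(s)$, using consecutive integers in order along each arc.

Let $V'$ consist of $V$ and all neighbors of points of $V$. Then $|V'|\le(\delta+1)v$, and $Y(\R)\setminus V'$ is a union of at most $|V'|$ open arcs. Let $J$ be one of these arcs that contains a point $s_0\in\widetilde S$. The $\delta$ branches are single-valued and holomorphic near $J$. Their values on $J$ avoid $V$, so their derivatives do not vanish on $J$.

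Let $\tau$ be one of these branches. The value $\tau(s_0)$ lies in $\widetilde S\setminus V$, so it is real. Since $X$ is real, $y\mapsto\overline{\tau(\bar y)}$ is also a branch, and it has the same value at $s_0$. Distinct branches have distinct values there, so the two coincide. Hence $\tau$ maps $J$ monotonically into one arc of $Y(\R)\setminus V$.

Because $X$ is symmetric, a point $y\in J$ belongs to $\widetilde S$ if and only if $\tau(y)$ does. So $\tau$ takes consecutive points of $\widetilde S\cap J$ to consecutive points of $\widetilde S$, and
\begin{equation}\label{eq:isometry}
\varphi(\tau(s))=\pm\varphi(s)+c\qquad\text{for all }s\in\widetilde S\cap J,
\end{equation}
where the sign and the integer $c$ depend only on $J$ and $\tau$. There are at most $\delta|V'|\le K$ pairs $(J,\tau)$. Let $c_1,\dots,c_K$ be a list containing the corresponding constants.

At most $v(\delta+1)^{r+1}$ points of $Y$ can be reached from $V'$ in $r$ or fewer steps between neighbors. Let $s\in\widetilde S$ be any other point. Every step of a path of length at most $r$ starting at $s$ is then of the form \eqref{eq:isometry}. The label of the endpoint is therefore
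\[
\pm\varphi(s)+n_1c_1+\dots+n_Kc_K,\qquad n_j\in\Z,\quad |n_j|\le r .
\]
There are at most $2(2r+1)^K$ such numbers, and $\varphi$ is injective.
\end{proof}

\subsection{From slow growth to an invariant differential}

\begin{prop}\label{prop:form}
If $\mathscr O$ has polynomial growth, then there is a nonzero invariant $k$-differential on $Y$ for some $k$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:Trofimov} to the action of $\mathcal A$ on $\mathscr O$, and let $\mathcal K$ be the resulting normal subgroup. Put $\mathcal K_o=\mathcal K\cap\mathcal A_o$. This subgroup has finite index in $\mathcal K$, because the blocks are finite. It has finite index in $\mathcal A_o$, because the stabilizers in $\mathcal A/\mathcal K$ are finite.

Let $E\subset L_1$ be the fixed fields of $\mathcal K$ and $\mathcal K_o$ in $L$, respectively. Then $L_1$ contains $\C(Y)$. By Lemma~\ref{lem:transitive}, each element of $L_1$ has at most $[\mathcal A_o:\mathcal K_o]$ conjugates over $\C(Y)$, so $L_1$ is a finite extension of $\C(Y)$. Each element of $L_1$ also has a finite $\mathcal K$-orbit, so $L_1$ is algebraic over $E$. Thus $E$ is finitely generated and has transcendence degree one over $\C$. In other words, $E=\C(Z)$ for a compact Riemann surface $Z$.

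The group $\mathcal A$ acts on $E$, and hence on $Z$, through $\mathcal A/\mathcal K$. By Lemma~\ref{lem:nilp} it preserves a nonzero $k$-differential $\eta$ on $Z$. Fix a nonconstant $x\in\C(Y)$. The differentials of $L$ over $\C$ form a one-dimensional space over $L$, so $\eta=u\,dx^k$ with $u\in L$. Both $\eta$ and $dx$ are fixed by $\mathcal A_o$, and therefore $u\in\C(Y)$. This means that $\eta=o^*\omega$ for a $k$-differential $\omega$ on $Y$.

By transitivity, $a^*\omega=\eta=o^*\omega$ for every $a\in\mathscr O$. As $a$ runs over the neighbors of $o$, the pairs $(o,a)$ include a generic point of every component of $X$. Hence $\omega$ is invariant.
\end{proof}

\subsection{From an invariant differential to a porism}

\begin{prop}\label{prop:porism}
Let $\omega$ be a nonzero invariant $k$-differential, and let $S$ be a closed configuration. If some point of $\rho^{-1}(S)$ is not a pole of $\omega$, then $(C,\Gamma)$ is poristic.
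\end{prop}

\begin{proof}
Put $n(y)=k+\ord_y\omega$. Let $x$ be a point of the normalization of $X$, and let $e_i$ be the ramification index of $\pi_i$ at $x$. Then
\[
e_1\,n(\pi_1(x))=k+\ord_x\pi_1^*\omega=k+\ord_x\pi_2^*\omega=e_2\,n(\pi_2(x)).
\]
So the nonempty finite set $S_0=\{y\in\rho^{-1}(S):n(y)>0\}$ satisfies $\pi_1^{-1}(S_0)=\pi_2^{-1}(S_0)$. Denote this common preimage by $T_0$.

Let $t$ be a local coordinate centered at $s\in S_0$, and put $n=n(s)$. Since $\omega=t^{n-k}u(t)\,dt^k$ with $u(0)\ne0$ and $n>0$, the formula
\[
\Theta(y)=\Bigl(\int_s^y\omega^{1/k}\Bigr)^{k}
\]
defines a single-valued holomorphic function near $s$, with a zero of order $n$ at $s$. It does not depend on the coordinate or on the choice of the root, and its formation commutes with pullback. Hence $\Theta\circ\pi_1=\Theta\circ\pi_2$ near $T_0$.

For small $\varepsilon>0$, let $U$ be the union of the components of $\{|\Theta|<\varepsilon\}$ that meet $S_0$. Then $\pi_i^{-1}(U)$ is the union of the components of $\{|\Theta\circ\pi_i|<\varepsilon\}$ that meet $T_0$, and this set is the same for $i=1$ and $i=2$. Consequently each level set of $\Theta$ in $U$ contains all neighbors of its points. These level sets have at most $\sum_{s\in S_0}n(s)$ points. They cover an open set, so \eqref{eq:special} shows that $\beta(r)$ is bounded. Thus $\mathscr O$ is finite.

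Take a nonconstant $x\in\C(Y)$. The elementary symmetric functions of the elements $a^*x$, $a\in\mathscr O$, are fixed by $\mathcal A$, and they are not all constant. By Lemma~\ref{lem:transitive}, a nonconstant one is a function $B\in\C(Y)$ with $a^*B=o^*B$ for all $a\in\mathscr O$. So $B$ is invariant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:growth} controls only finitely many radii for a given configuration, while Proposition~\ref{prop:form} needs all of them. We bridge this gap by working with all pairs of curves at once.

Fix $d$ and $m$. Let $\mathcal P$ be the set of pairs $(F,G)$ of complex ternary forms of degrees $d$ and $m$, with $F$ irreducible and $G$ square-free, that define an admissible pair $(C,\Gamma)$. Admissibility says that through each point of $C$ passes a line that is not in $\Gamma^*$, and that the tangent line to $C$ at some nonsingular point is not in $\Gamma^*$. Hence $\mathcal P$ is constructible. We introduce two countable families of subsets of $\mathcal P$.

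Let $\mathcal U_{r,n}$ be the set of pairs such that
\[
|\mathcal B(p,r)|>2(2r+1)^K\qquad\text{for all but at most $n$ points }p\in C .
\]
For fixed $r$ and $n$, this can be expressed with finitely many quantifiers in terms of $F$ and $H$. So $\mathcal U_{r,n}$ is constructible.

For the second family, use affine coordinates $x,y$ and put $\alpha=dx/F_y$. This $1$-form is holomorphic at the nonsingular affine points of $C$, and it is dual to the vector field $\xi=F_y\partial_x-F_x\partial_y$. Let $\mathcal I_n$ be the set of pairs that have an invariant differential
\[
\omega=(f/g)\,\alpha^k,\qquad 1\le k\le n,
\]
where $f$ and $g$ are polynomials of degree at most $n$ that do not vanish identically on $C$. Along $X$ we have $(\xi_pH)\,\alpha_p+(\xi_qH)\,\alpha_q=0$, where the subscripts indicate the variable. By Section~\ref{sec:corr}, both coefficients are nonzero when $p,q\notin V$. Therefore $\omega$ is invariant if and only if
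\[
f(p)\,g(q)\,(-\xi_qH)^k=f(q)\,g(p)\,(\xi_pH)^k
\]
for all joined affine points $p,q$. So $\mathcal I_n$ is constructible as well.

These two families cover $\mathcal P$. Indeed, if $\mathscr O$ has polynomial growth, then the pair lies in some $\mathcal I_n$ by Proposition~\ref{prop:form}. Otherwise $\beta(r)>2(2r+1)^K$ for some $r$, and the pair lies in some $\mathcal U_{r,n}$ by \eqref{eq:special}. By Lemma~\ref{lem:cover}, there is an integer $n_0=n_0(d,m)$ such that
\[
\mathcal P=\mathcal I_{n_0}\cup\bigcup_{r=1}^{n_0}\mathcal U_{r,n_0}.
\]
Put
\[
N(d,m)=n_0+v(\delta+1)^{n_0+1}+d\,(n_0+1+d).
\]

Suppose that a real pair has a closed configuration $S$ of more than $N(d,m)$ real points. By Proposition~\ref{prop:growth}, for each $r\le n_0$ more than $n_0$ points $s\in S$ satisfy $|\mathcal B(s,r)|\le2(2r+1)^K$. So the pair lies in none of the sets $\mathcal U_{r,n_0}$, and hence it lies in $\mathcal I_{n_0}$.

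The poles of the corresponding differential lie over zeros of $g$, points at infinity and singular points of $C$. There are at most $d(n_0+1+d)$ such points on $C$, and $S$ has more points than that. Proposition~\ref{prop:porism} and Remark~\ref{rem:everypoint} complete the proof. \qed

\medskip
When $C$ is a conic, the theorem can be stated without any geometry.

\begin{cor}\label{cor:corr}
For every $n$ there is a number $N_n$ with the following property. Let $P(x,y)$ be a real polynomial of degree at most $n$ in each variable, with no nonconstant factor depending on one variable only. Let $S\subset\R\cup\{\infty\}$ be a finite set such that $x\in S\Leftrightarrow y\in S$ at every point $(x,y)$ of the curve $P=0$ in $\P^1(\C)\times\P^1(\C)$. If $|S|>N_n$, then there is a nonconstant rational function $B$ such that $B(x)=B(y)$ on this curve.
\end{cor}

\begin{proof}
Take the product of the distinct irreducible factors of $P(x,y)P(y,x)$ other than $x-y$. If there are none, take $B(x)=x$. Otherwise the product is symmetric, and real up to a constant factor, so it is a real form of degree at most $2n$ in $1$, $x+y$ and $xy$. Identify $\P^1$ with a real conic $C$. The form defines an admissible real curve $\Gamma$ for which $S$ is a closed configuration, and Theorem~\ref{thm:main} applies.
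\end{proof}

\section{The case of Kippenhahn curves}\label{sec:Kipp}

We now return to the setting of \cite{HMPS}, where the outer curve is $\T$. For Kippenhahn curves the threshold can be made explicit, and the porism can be identified.

\begin{thm}\label{thm:Kipp}
Let $\bm A$ be an $m\times m$ matrix, $m\ge2$, with $W(\bm A)\subset\D$. Suppose that $\Gamma_{\bm A}$ has a closed configuration $S\subset\T$ with at least $m^4$ points. Then there are an integer $n\ge2$ and a monic polynomial $\Phi_{n-1}$ of degree $n-1$, with all zeros in $\D$, such that:
\begin{enumerate}[(i)]
\item the minimal closed configurations on $\T$ are exactly the fibers of the Blaschke product \eqref{eq:B}, that is, the zero sets of $z\Phi_{n-1}-\bar\lambda\Phi_{n-1}^*$ with $\lambda\in\T$;
\item $\Gamma_{\bm A}$ is a union of irreducible components of the complete $n$-Poncelet curve \eqref{eq:Bez};
\item every eigenvalue of $\bm A$ is a zero of $\Phi_{n-1}$.
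\end{enumerate}
\end{thm}

For the rest of the proof we assume $W(\bm A)\subset\D$. Let $Q(z,w)$ be the product of the distinct irreducible factors of $P_{\bm A}$, and let $\mu\le m$ be its degree in $w$.

\subsection{The tangent maps}

\begin{lem}\label{lem:branches}
There are distinct increasing real-analytic diffeomorphisms $t_1,\dots,t_\mu$ of $\R$, with $\theta<t_j(\theta)<\theta+2\pi$, such that the roots of $Q(e^{i\theta},\cdot)$ are the numbers $e^{it_j(\theta)}$. For each $j$, the map $t_j^{-1}+2\pi$ is again one of them. Every irreducible factor of $Q$ involves both variables, and all roots of $Q(z,\cdot)$ lie in $\D$ when $z\in\D$.
\end{lem}

\begin{proof}
Let $z=e^{i\theta}$, and write $\bm I-\bar z\bm A=\bm R+i\bm K$ with $\bm R$ and $\bm K$ Hermitian. Since $W(\bm A)\subset\D$, the matrix $\bm R$ is positive definite. By \eqref{eq:PA},
\[
P_{\bm A}(z,w)=(-1)^m\det\bigl((z+w)\bm R+i(z-w)\bm K\bigr).
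\]
The $m$ roots are therefore $w=\exp i(\theta+\pi+2\arctan\kappa)$, where $\kappa$ runs over the eigenvalues of $\bm R^{-1/2}\bm K\bm R^{-1/2}$. By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, these eigenvalues can be chosen analytic in $\theta\in\R$. Discarding repetitions gives the functions $t_j$.

Since $P_{\bm A}$ is symmetric, for given $j$ and $\theta$ there is an index $l$ with $t_l(t_j(\theta))=\theta+2\pi$. One index works for uncountably many $\theta$, and hence for all $\theta$. So $t_j$ is a diffeomorphism with inverse $t_l-2\pi$. It is increasing because $t_j(\theta)-\theta$ is bounded.

A factor of $Q$ depending on one variable would, by symmetry, give a constant root $w$, and we have just excluded this. Finally, the leading coefficient $\det(z\bm A^*-\bm I)$ does not vanish for $z\in\D$. By symmetry, no root $w$ lies on $\T$ for such $z$. At $z=0$ the roots are the eigenvalues of $\bm A$, which lie in $\D$. The last claim follows by continuity.
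\end{proof}

\begin{lem}\label{lem:commute}
Let $S\subset\T$ be a closed configuration with $N\ge m^4$ points. Then the maps $t_j$ descend to analytic diffeomorphisms $\tau_1,\dots,\tau_\mu$ of $\T$, and these commute with each other.
\end{lem}

\begin{proof}
List all arguments of the points of $S$ in increasing order as $\theta_k$, $k\in\Z$. Each $t_j$ maps this set onto itself, so $t_j(\theta_k)=\theta_{k+k_j}$ for an integer $k_j$ independent of $k$.

The discriminant of $Q$ with respect to $w$ is a nonzero polynomial in $z$ of degree at most $2m(m-1)<N$. It does not vanish at some point of $S$, so the integers $k_j$ are distinct. The function $t_j(\theta+2\pi)-2\pi$ is one of $t_1,\dots,t_\mu$ and has shift $k_j$, so it equals $t_j$. Thus $t_j$ descends to $\T$.

Let $Q_2(z,u)$ be the square-free part of the resultant of $Q(z,w)$ and $Q(w,u)$ with respect to $w$. It has degree at most $m^2$ in each variable. Near $\T$, its roots $u$ are the distinct holomorphic functions among the $\tau_l\tau_j(z)$. Its discriminant with respect to $u$ is a nonzero polynomial of degree at most $2m^2(m^2-1)$.

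Both $\tau_l\tau_j$ and $\tau_j\tau_l$ shift $S$ by $k_l+k_j$ places, so they agree on $S$. If they were different functions, the discriminant would contain the square of their difference as a factor, and it would vanish to order at least two at every point of $S$. This would give $N\le m^2(m^2-1)$, a contradiction.
\end{proof}

\subsection{Commuting tangent maps}

Suppose from now on that the $t_j$ descend to diffeomorphisms $\tau_j$ of $\T$, and let $\Lambda$ be the group that they generate. We regard the elements of $\Lambda$ as holomorphic functions near $\T$, and we let $L$ be the field generated by them over $\C$. For $g\in\Lambda$, the roots of $Q(g,\cdot)$ in $L$ are the functions $\tau_jg$. Hence $L$ is Galois over $\C(z)$, and its Galois group acts on $\Lambda$ by automorphisms of the Cayley graph that fix the identity. This Cayley graph is the generic graph of Section~\ref{sec:generic}.

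\begin{lem}\label{lem:Blaschke}
Let $\Lambda_0\subset\Lambda$ be a finite subgroup that is stable under $\Gal(L/\C(z))$. Then $h=\prod_{g\in\Lambda_0}g$ is a Blaschke product of degree $|\Lambda_0|$ with $h(0)=0$. Its fibers on $\T$ are the orbits of $\Lambda_0$.
\end{lem}

\begin{proof}
The function $h$ is fixed by the Galois group, so it is rational. It is unimodular on $\T$, with winding number $|\Lambda_0|$. By Lemma~\ref{lem:branches}, each factor takes values in $\D$ when it is continued analytically inside $\D$. One of the factors is $z$, so $|h(z)|\le|z|$ in $\D$. This proves the first statement. The second follows because $h$ is $\Lambda_0$-invariant and a finite group of orientation-preserving homeomorphisms of $\T$ acts freely.
\end{proof}

The proof of the next lemma adapts an argument of Fried \cite{Fried} for polynomials.

\begin{lem}\label{lem:irreducible}
Let $h$ be a finite Blaschke product, and let $M$ be an automorphism of $\D$ with no periodic point in $\D$. Then the curve $h(w)=M(h(z))$ is irreducible.
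\end{lem}

\begin{proof}
Let $n=\deg h$, $h_1=M\circ h$ and $h_2=h$. Fix a base point on $\T$. Label the fibers of $h_1$ and $h_2$ over it by $\Z/n$ in cyclic order, so that one circuit along $\T$ adds $1$ to every label. Let $\Pi$ be the fundamental group of $\overline\D$ with the critical values of $h_1$ and $h_2$ removed. It suffices to show that $\Pi$ is transitive on the product of the two fibers.

An orbit has the form $\{(a,b):b-a\in\Delta\}$ for some $\Delta\subset\Z/n$. Call $a$ and $b$ partners if $b-a\in\Delta$, and put $R=\{r:\Delta+r=\Delta\}$. Two points of the same fiber have the same partners exactly when they lie in the same coset of $R$. Also, the partners of any point form a union of cosets. Hence $\Pi$ permutes the cosets in each fiber, and an element of $\Pi$ fixes all cosets in one fiber if and only if it fixes all cosets in the other.

Let $V_i$ be the finite set of points of $\D$ around which a small loop moves some coset in the fiber of $h_i$. We have just shown that $V_1=V_2$. The partition of a fiber on $\T$ into cosets does not depend on where the labels start, and it is preserved by continuation along $\T$. Since $h_1=M\circ h_2$, it follows that $V_1=M(V_2)$. So $V_2$ is a finite $M$-invariant subset of $\D$, and it must be empty.

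The circuit along $\T$ is a product of conjugates of small loops, so it fixes every coset. Thus $1\in R$, and $\Delta=\Z/n$.
\end{proof}

\begin{prop}\label{prop:abelian}
If $\Lambda$ is abelian and there is a closed configuration $S\subset\T$ with more than $m$ points, then $\Lambda$ is finite.
\end{prop}

\begin{proof}
Suppose that $\Lambda$ is infinite. Then one of the generators $\tau_j$, which we call $\tau$, has infinite order. Let $\Lambda_0$ be the torsion subgroup of $\Lambda$, and put $n=|\Lambda_0|$ and $N=|S|$.

We first show that each $\sigma\in\Gal(L/\C(z))$ preserves $\Lambda_0$ and induces a group automorphism of $\Lambda/\Lambda_0$. (For abstract Cayley graphs this is a theorem of L\"oh \cite{Loeh}.) A homomorphism $\ell:\Lambda\to\R$ is harmonic and Lipschitz on the Cayley graph, and hence so is $\ell\circ\sigma$. For fixed $g'$, the function $g\mapsto\ell(\sigma(gg'))-\ell(\sigma(g))$ is bounded and harmonic, so it is constant by the Choquet--Deny theorem. Thus $\ell\circ\sigma$ is a homomorphism. The claim follows because $\Lambda_0$ is the intersection of the kernels of all such $\ell$.

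Let $h$ be the Blaschke product of degree $n$ that Lemma~\ref{lem:Blaschke} attaches to $\Lambda_0$. Let $E$ be the field generated by the functions $h\circ g$, $g\in\Lambda$. These functions correspond bijectively to the elements of $\Lambda/\Lambda_0$, and $\sigma(h\circ g)=h\circ\sigma(g)$. So the Galois group acts on $E$ through a group $\Sigma$ of automorphisms of $\Lambda/\Lambda_0$. The group $\Sigma$ is finite, because it preserves a finite generating set.

Every element of $E$ is unchanged by precomposition with $\Lambda_0$. The fixed field of $\Sigma$ is therefore $E\cap\C(z)=\C(h)$. Hence $E=\C(Z)$, where $\pi:Z\to\P^1$ is a Galois cover with group $\Sigma$. The elements of $E$ are single-valued meromorphic functions of $h$ near $\T$, so $\pi$ has a holomorphic section $\iota$ near $\T$. It follows that $\pi$ is unramified over $\T$ and that the closed curves $\sigma(\iota(\T))$, $\sigma\in\Sigma$, are pairwise disjoint.

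By precomposition, $\Lambda/\Lambda_0$ acts faithfully on $E$, and hence on $Z$. This action preserves $\iota(\T)$ and is normalized by $\Sigma$, so it preserves every curve $\sigma(\iota(\T))$. The element $\tau^N$ fixes $S$ pointwise. It therefore induces an automorphism of $Z$ of infinite order with a fixed point on $\iota(\T)$, and the multiplier at that point is positive. So $Z$ is a sphere, and this automorphism is hyperbolic or parabolic. Every closed curve that it preserves passes through its attracting or parabolic fixed point. Since the curves $\sigma(\iota(\T))$ are disjoint, $\Sigma$ is trivial.

Consequently $h\circ\tau=M\circ h$, where $M$ is a hyperbolic or parabolic automorphism of $\D$. The set $h(S)$ consists of periodic points of $M$, and there are at most two of those. Hence $N\le2n$.

On the other hand, the curve $h(w)=M(h(z))$ contains the graph of $\tau$ and is irreducible by Lemma~\ref{lem:irreducible}. So it is a component of $Q=0$. By symmetry, the curve $h(w)=M^{-1}(h(z))$ is another component, distinct from the first. Each has degree $n$ in $w$, so $2n\le\mu\le m$. Thus $N\le m$, a contradiction.
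\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kipp}]
By Lemma~\ref{lem:commute} and Proposition~\ref{prop:abelian}, the group $\Lambda$ is finite. Its order $n$ is at least $2$. Apply Lemma~\ref{lem:Blaschke} with $\Lambda_0=\Lambda$. After multiplication by a unimodular constant, the resulting Blaschke product $B$ has the form \eqref{eq:B}. Its fibers on $\T$ are the orbits of $\Lambda$, which are the minimal closed configurations. This proves (i).

Every irreducible component of $Q=0$ contains the graph of some $\tau_j$. On that graph $B(z)=B(w)$ and $z\ne w$. So $Q$ divides \eqref{eq:Bez}, which proves (ii). Setting $z=0$, we see that $Q(0,w)$ divides $\Phi_{n-1}(w)$. Since $P_{\bm A}(0,w)=\det(\bm A-w\bm I)$, this proves (iii).
\end{proof}

\begin{remark}
For an ellipse, the tangent maps are a diffeomorphism of $\T$ and its inverse, so they commute automatically. Proposition~\ref{prop:abelian} with $m=2$ then gives Theorem~\ref{thm:Poncelet} for every $n\ge3$.
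\end{remark}

The following consequence should be compared with Pakovich's theorems on maps that share preimages of sets, which concern polynomials \cite{Pak1} or infinite sets \cite{Pak2}.

\begin{cor}
Let $b_1,b_2$ be Blaschke products of degrees $n_1,n_2\ge2$, and let $E_1,E_2\subset\T$ be finite. Suppose that $b_1^{-1}(E_1)=b_2^{-1}(E_2)$ and that this set has at least $(n_1+n_2-2)^4$ points. Then $F_1\circ b_1=F_2\circ b_2$ for some nonconstant finite Blaschke products $F_1,F_2$.
\end{cor}

\begin{proof}
After composing with automorphisms of $\D$, we may assume that $b_1$ and $b_2$ have the form \eqref{eq:B}. Let $\bm A$ be the direct sum of the two corresponding cut-off CMV matrices. The common preimage is a closed configuration for $\Gamma_{\bm A}$. The Blaschke product given by Theorem~\ref{thm:Kipp} is constant on the fibers of $b_1$ and on those of $b_2$, so it factors through both.
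\end{proof}

\subsection{Two examples}

The first example shows that a lower bound on the size of the configuration is necessary.

\begin{example}\label{ex:hexagon}
Let $s_j$, $j\in\Z/6$, be points of $\T$ in cyclic order, and consider the nine chords $[s_j,s_{j+2}]$ and $[s_j,s_{j+3}]$. Tangency to them imposes nine linear conditions on the ten-dimensional space of symmetric polynomials $P(z,w)$ of degree at most $3$ in each variable.

Suppose first that the $s_j$ are the sixth roots of unity. Write $P=P_0+\dots+P_6$ as a sum of homogeneous parts. The conditions say that $P_0+P_6$ and $P_1,\dots,P_5$ all vanish at $(1,e^{2\pi i/3})$ and at $(1,-1)$. They force $P_0=P_6=0$, and they force the other parts to be divisible by $(z+w)(z^2+zw+w^2)$. So $P$ is a constant multiple of this polynomial, which defines the circle of radius $1/2$ together with its center.

For every hexagon close to the regular one there is therefore a unique solution up to a constant. It defines a real cubic form close to the previous one. The roots in $u_3$ of this form remain real, simple and close to $0$ and $\pm1/2$ when $u_1^2+u_2^2=1$. By the Helton--Vinnikov theorem, the curve is $\Gamma_{\bm A}$ for a $3\times3$ matrix with $W(\bm A)\subset\D$. The hexagon is a closed configuration, and the three tangent maps are diffeomorphisms of $\T$.

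Choose the hexagon so that its three long diagonals are not concurrent. If the pair were poristic, then $\Lambda$ would be finite, and so it would be cyclic of order $6$. Its Cayley graph would be a triangular prism. The generator of order two is the only one whose edges lie in no triangle, so the Galois group would fix it. It would thus be rational, and hence a M\"obius involution. But the chords joining points paired by a M\"obius involution are concurrent. So the pair is not poristic.

Replacing $P(z,w)$ by $P(z^e,w^e)$ gives a real curve of class $3e$ with a closed configuration of $6e$ points on $\T$. It is not poristic either, because $z\mapsto z^e$ maps its orbits onto those of the original curve. Hence $N(2,m)\ge2m$ whenever $3$ divides $m$.
\end{example}

The second example shows that it is not enough to follow only the tangents to the outer convex curve.

\begin{example}\label{ex:shell}
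Let $n\ge3$ and $r=\cos(\pi/n)$. Choose a point $p$ with $|p|>r$ in the interior of a regular $n$-gon inscribed in $\T$, and put
\[
\bm A=\begin{pmatrix}0&2r&0\\0&0&0\\0&0&p\end{pmatrix}.
\]
Then $W(\bm A)$ is the convex hull of $p$ and the disk $|z|\le r$. The chosen $n$-gon is circumscribed about it, so the Poncelet map of $\partial W(\bm A)$ has rotation number $1/n$.

The lift $t$ of this map is nondecreasing and satisfies $t(\theta)\le\theta+2\pi/n$. The inequality is strict when the corresponding chord separates $p$ from the disk. If $e^{i\theta}$ is a vertex of a regular inscribed $n$-gon that does not contain $p$, it follows that $t^n(\theta)<\theta+2\pi$. The polygonal line starting at such a point never closes. Thus, for every $n\geq3$, some curve of class $3$ has a closed circumscribed $n$-gon without having the Poncelet property.
\end{example}

Two questions remain open. The first is the true order of growth of the threshold in Theorem~\ref{thm:Kipp}. The second is whether Theorem~\ref{thm:main} holds without reality. By the proof given above, it would suffice to extend Proposition~\ref{prop:growth} to complex configurations.

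\end{document}
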